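\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\A{{\mathbf A}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Residues and the multidimensional Prouhet--Tarry--Escott problem]{Residues and the Size of Solutions of the Multidimensional Prouhet--Tarry--Escott Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pairs of disjoint multisets of $n$ lattice points having the same moments up to degree $k$. Such a pair satisfies $n\geq k+1$ and is called ideal if $n=k+1$. Alpers and Tijdeman found non-collinear ideal pairs for $n=2,3,4,6$. We classify the non-collinear ideal pairs in every dimension and show that no other size occurs. We then prove that a pair with $n\leq(\delta+1)k-c\log k$ lies on a curve of degree at most $\delta$, where $c$ depends only on $\delta$ and on the dimension. In particular, a non-collinear pair in the plane satisfies $n\geq 2k-O(\log k)$. The proof writes the multiplicities as the residues of a differential form and locates the zeros of this form $p$--adically. Up to the logarithmic term, the bound is optimal over $\Q_p$, and it is optimal over $\Z$ if Wright's conjecture holds.
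\end{abstract}

\maketitle

\section*{Introduction}

The Prouhet--Tarry--Escott problem asks for two disjoint multisets of $n$ integers whose power sums agree up to degree $k$. Newton's identities force $n\geq k+1$, and solutions with $n=k+1$ are called \emph{ideal}. Wright \cite{wright} conjectured that they exist for all $k$. This is open; see \cite{BI} for a survey.

In \cite{AT}, Alpers and Tijdeman extended the problem to points of $\Z^r$, with all monomials of degree at most $k$ in place of the powers. Any classical solution can be placed on a line, so the new objects are the non-collinear solutions. They obtained non-collinear ideal solutions of sizes $2,3,4$ and $6$ from convex lattice polygons of a kind arising in discrete tomography (see \cite{GG}), and showed that such polygons give no other size. Matsumura and Sawa \cite{MS} related the solutions of size $6$ to designs on ellipses. These results concern particular constructions. They leave open whether a non-collinear ideal solution of another size exists. To our knowledge, no lower bound better than $k+1$ was known for non-collinear solutions in $\Z^2$.

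We address both points. Theorem \ref{ideal} describes all non-collinear ideal solutions over any field of characteristic zero, and shows that over $\Z$ the list $2,3,4,6$ is complete. It follows rather quickly from a known result on points in the plane. The main result is Theorem \ref{main}: an integer solution of size at most $(\delta+1)k-c\log k$ lies on a curve of degree at most $\delta$. Consequently, a solution which spans the $r$--dimensional space satisfies
$$
n\geq(\lfloor r/2\rfloor+1)k-O(\log k),
$$
and $n\geq rk-O(\log k)$ if moreover it is not a union of smaller solutions. Over $\R$ the planar bound fails by a factor of two, so its proof has to use arithmetic. Over $\Q_p$, for a fixed large prime $p$, both bounds hold and are sharp up to the logarithm. Their sharpness over $\Z$ is conditional on Wright's conjecture, on which we prove nothing.

A solution is a word, with integer entries, in the dual of an evaluation code. We place its support on a minimal curve and express its entries as residues, a technique used by Couvreur \cite{couvreur} to bound the weights of dual codewords on surfaces. On a curve of degree $\delta$, comparing the zeros and the poles of the resulting form gives about $2n\geq\delta k$. The new ingredient is that \emph{integer} residues at $p$--adic points force additional zeros close to the poles, which improves this to about $n\geq\delta k$. For this we cover the $p$--adic points by boundedly many discs and annuli. Coverings of this type are used by Stoll \cite{stoll} and by Katz, Rabinoff and Zureick-Brown \cite{KRZ} to obtain uniform upper bounds for the number of zeros of $p$--adic integrals. Here a lower bound is needed.

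\subsection*{Contents}
Sections \ref{nota} and \ref{prere} fix the notations and collect the known results that we use. Two questions are formulated in Section \ref{stat}. Section \ref{tools} leads to Proposition \ref{key}, on which the lower bounds rest. The first question is answered in Section \ref{secideal} and the second in Section \ref{secbound}. Section \ref{examples} discusses sharpness.

\section{Notations}\label{nota}

\subsection{About solutions}
Let $K$ be a field of characteristic zero and let $k,n\geq1$. A \emph{solution of degree $k$ and size $n$} in $K^r$ is a pair $(A,B)$ of disjoint multisets of $n$ points of $K^r$ such that
$$
\sum_{a\in A}P(a)=\sum_{b\in B}P(b)
$$
for every polynomial $P$ of total degree at most $k$. Its \emph{support} $\Gamma$ is the set underlying $A\cup B$. The solution is \emph{collinear} if $\Gamma$ lies on a line, \emph{proper} if $\Gamma$ lies on no affine hyperplane, and \emph{indecomposable} if it is not the union of two solutions of degree $k$.

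A \emph{relation of degree $k$} on a finite set $\Gamma$ is a family of scalars $(c_a)_{a\in\Gamma}$ such that $\sum c_aP(a)=0$ whenever $\deg P\leq k$. The multiplicities of a solution, counted negatively on $B$, form such a relation. They are nonzero integers whose absolute values add up to $2n$.

\subsection{About curves}
A curve in $\A^r$ is reduced, possibly reducible, and is considered over an algebraically closed extension of the base field. For a divisor $G$ on a smooth projective curve, $L(G)$ denotes its Riemann--Roch space.

\subsection{About $p$--adic functions}
Let $p$ be an odd prime and $E\subset\C_p$ be a finite extension of $\Q_p$. We write $|\cdot|$ for the $p$--adic absolute value and $|\cdot|_\infty$ for the usual one. Thus $|j|\geq1/|j|_\infty$ for a nonzero integer $j$. Let $\rho>1$ generate the group $|E^\times|$, and set $\lg:=\log_\rho$.

An \emph{$E$--disc} is a set $\{|z|<\rho^\beta\}$ with $\beta\in\Z$. An \emph{$E$--annulus} is a set $\{\rho^\alpha<|z|<\rho^\beta\}$ with $\alpha<\beta$ in $\Z\cup\{\pm\infty\}$. We put $\theta:=z\,d/dz$. For a Laurent series $F=\sum f_jz^j$, set $|F|_t:=\max_j|f_j|\rho^{jt}$. This norm is multiplicative and extends to meromorphic functions. The slope of $t\mapsto\lg|F|_t$ is denoted by $s_F(t)$. Whenever a slope is evaluated without a sign $t^\pm$, the point $t$ is chosen away from the breaks.

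\section{Prerequisites}\label{prere}

\subsection{Power sums and points}
By Newton's identities, two multisets of $n$ scalars with the same first $n$ power sums are equal. Applying a linear form which is injective on the support, one gets $n\geq k+1$ for every solution. Using products of affine forms, one also sees that a nonzero relation of degree $k$ involves at least $k+2$ points.

\begin{prop}\label{plane}
Let $\Gamma$ be a finite subset of $\P^2$.
\begin{enumerate}[(i)]
\item\label{plane1} If $\Gamma$ lies on two curves of degree $e$ with no common component, then it imposes independent conditions on forms of any degree at least $2e-2$.
\item\label{plane2} If $\sharp\Gamma\leq2k+2$ and $\Gamma$ fails to impose independent conditions on forms of degree $k$, then either $k+2$ points of $\Gamma$ are collinear, or $\Gamma$ consists of $2k+2$ points of a conic.
\end{enumerate}
\end{prop}

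The first assertion follows from the Koszul resolution of a complete intersection, and holds for non-reduced curves too. The second is \cite{EGH} Proposition 1.

\subsection{Residues}
The following consequence of Serre duality is the usual description of the dual of a functional code on a curve (see \cite{sti} Theorem II.2.8).

\begin{prop}\label{goppa}
Let $C$ be a smooth projective curve, $G$ a divisor on $C$ and $P_1,\ldots,P_m$ distinct points outside its support. If $\sum c_i\varphi(P_i)=0$ for all $\varphi\in L(G)$, then there is a differential form $\omega$ with $\dv\omega\geq G-\sum P_i$ whose residue at each $P_i$ is $c_i$.
\end{prop}

\subsection{Slopes}\label{slopes}
We use the following standard facts (see \cite{robert} Chapters 5 and 6). Let $F$ be a nonzero meromorphic function on a disc or an annulus.
\begin{enumerate}[(a)]
\item The function $\lg|F|_t$ is continuous and piecewise linear. The difference $s_F(t^-)-s_F(t^+)$ is the number of poles minus the number of zeros on $|z|=\rho^t$, counted with multiplicities. On a disc, $s_F(t)$ is the number of zeros minus the number of poles in $|z|<\rho^t$.
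\item Where $F$ is analytic, $\lg|F|_t$ is convex and its slope is the exponent of the dominant term of the Laurent series.
\item If $F$ is analytic with $|F|_t<|p|$ throughout a closed annulus, then $\exp F$ is an analytic unit there and $|\exp F-1|_t=|F|_t$.
\item If $F$ has slope $j\neq0$ on some interval, then it takes some value at least $|j|_\infty$ times. Indeed, apply (a) to $F-\lambda$, where $|\lambda|=|F|_t$ and $t$ is a rational point of this interval.
\end{enumerate}

\subsection{Tame coverings}

\begin{thm}[Berkovich, \cite{berk} \S6.3]\label{tame}
Over $\C_p$, a connected finite \'etale covering of degree $e<p$ of an open disc is trivial. Such a covering of an open annulus with coordinate $x$ is given by $z^e=x$.
\end{thm}

The reference treats tame Galois coverings of closed discs and annuli. Our statement follows by passing to the Galois closure, whose degree divides $e!$, and exhausting by closed discs or annuli.

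\section{Statement of the problems}\label{stat}

\begin{question}\label{q1}
For which $n$ is there a non-collinear ideal solution of size $n$ in $\Z^r$? What are these solutions?
\end{question}

\begin{question}\label{q2}
How much larger than $k$ must the size of a proper solution of degree $k$ in $\Z^r$ be?
\end{question}

Clearing denominators shows that $\Z$ may be replaced by $\Q$ in both questions. Theorem \ref{ideal} answers Question \ref{q1} completely. Corollary \ref{proper} gives a lower bound for Question \ref{q2}, whose main term cannot be improved without disproving Wright's conjecture.

\section{The main tools}\label{tools}

This section is used only in Section \ref{secbound}.

\subsection{A curve through the support}
Sharper planar versions of the next lemma are known (see \cite{EP}). A crude bound is enough here.

\begin{lem}\label{curve}
Let $r\geq2$ and $\lambda\geq1$. Let $\Gamma\subset\A^r$ be a set of at most $\lambda k$ points carrying a relation of degree $k$ with no zero coefficient. If $k$ is large in terms of $\lambda$, then $\Gamma$ lies on a curve of degree at most $(4\lambda)^{r-1}$.
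\end{lem}

\begin{proof}
First let $r=2$. Put $m:=\lfloor k/2\rfloor$ and let $I$ be the space of ternary forms of degree $m$ vanishing on $\Gamma$. It is nonzero for large $k$. Write $I=GV$, where $G$ is the greatest common divisor of $I$, and put $g:=\deg G$.

We claim that $G$ vanishes on $\Gamma$. This is clear if $g=m$. Otherwise $V$ contains two coprime forms of degree $m-g$, which vanish on $\Gamma_0:=\Gamma\setminus\{G=0\}$. If $a\in\Gamma_0$, then Proposition \ref{plane}(\ref{plane1}) gives a form of degree $2(m-g)$ vanishing on $\Gamma_0\setminus\{a\}$ and not at $a$. Its product with $G$ has degree at most $k$, which forces the coefficient of $a$ to vanish. Hence $\Gamma_0$ is empty. Moreover,
$$
\lambda k\geq\binom{m+2}{2}-\dim I\geq\binom{m+2}{2}-\binom{m-g+2}{2}\geq\frac{g(m+3)}{2},
$$
so that $g\leq4\lambda$.

In general, choose coordinates such that $x_1$ is injective on $\Gamma$. For $2\leq i\leq r$, the planar case gives a polynomial $G_i(x_1,x_i)$ of degree at most $4\lambda$ vanishing on $\Gamma$. A factor of the form $x_1-\xi$ vanishes at no more than one point of $\Gamma$, so we can replace it by one of the form $x_i-\xi'$. The common zero set of $G_2,\ldots,G_r$ then has finite fibres over the $x_1$--line. Being defined by $r-1$ equations, it is a curve, and B\'ezout's inequality bounds its degree.
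\end{proof}

\subsection{From a solution to differential forms}

\begin{lem}\label{forms}
Consider a solution of degree $k$ in $\Q_p^r$, with support $\Gamma$ and multiplicities $c_a$. Let $X$ be a curve over $\C_p$ of degree at most $D$ which contains $\Gamma$ and is minimal for this property. Assume that $k\geq2D^2+D$. Let $Y$ be a component of $X$, of degree $d$, and $C$ be the normalisation of its projective closure. Then there exist
\begin{enumerate}[(i)]
\item a function $x$ of degree $d$ on $C$, with polar divisor $H$;
\item an effective divisor $Z$ of degree at most $2D^2$;
\item a nonempty set $\Gamma'\subset C$, avoiding $H$ and $Z$, with $x(\Gamma')\subset\Q_p$, which maps injectively to the points of $\Gamma$ lying on no other component of $X$;
\item a form $\omega$ with $\dv\omega\geq kH-Z-\Gamma'$, whose residue at a point of $\Gamma'$ above $a$ is $c_a$.
\end{enumerate}
Moreover, the genus of $C$ is at most $D^2$.
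\end{lem}

\begin{proof}
By minimality, some point of $\Gamma$ lies only on $Y$. Choose a polynomial $Q$ of degree at most $D$ which vanishes on the other components and not at this point. The family $(c_aQ(a))$ is a nonzero relation of degree $k-D$ supported on $Y$. Hence $Y$ contains at least $k-D+2>2D^2$ points of $\Gamma$. For each of them, choose a preimage $\tilde a\in C$.

Let $x$ be a linear form with rational coefficients which vanishes at no point at infinity of $Y$. Its polar divisor $H$ is the pullback of the hyperplane at infinity and has degree $d$. Let $y$ be a linear form generating $\C_p(C)$ over $\C_p(x)$. As $y\in L(H)$, its minimal polynomial $f(x,T)=\prod_{i=1}^d(T-y_i)$ is a polynomial of total degree $d$. This bounds the genus. For $\varphi\in L(jH)$, with conjugates $\varphi_i$, consider
$$
P_\varphi(x,T):=\sum_{i=1}^d\varphi_i\prod_{l\neq i}(T-y_l).
$$
The coefficient of $T^{d-1-h}$ belongs to $\C_p(x)$, is integral over $\C_p[x]$ and has a pole of order at most $j+h$ at infinity. Thus $P_\varphi$ is a polynomial of total degree at most $j+d-1$. On $C$ we have $P_\varphi(x,y)=\varphi\,\partial_Tf(x,y)$.

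Put $\psi:=Q\,\partial_Tf(x,y)$, a nonzero element of $L(2DH)$, and $Z:=\dv\psi+2DH$. Applying the relation to $QP_\varphi(x,y)$ gives
$$
\sum_{a\in\Gamma\cap Y}c_a\psi(\tilde a)\varphi(\tilde a)=0\quad\textrm{for all }\varphi\in L((k-2D)H).
$$
Let $\Gamma'$ be the set of those $\tilde a$ with $\psi(\tilde a)\neq0$. It is nonempty since $\deg Z\leq2D^2$, and it satisfies (iii). Proposition \ref{goppa} gives a form $\omega'$ with $\dv\omega'\geq(k-2D)H-\Gamma'$ and residues $c_a\psi(\tilde a)$. Take $\omega:=\omega'/\psi$.
\end{proof}

\subsection{A covering problem}

\begin{lem}\label{cover}
Let $\Sigma\subset\C_p$ be finite and nonempty. Then $\Q_p\setminus\Sigma$ is covered by at most $(4p+2)\,\sharp\Sigma$ pairwise disjoint subsets of $\C_p\setminus\Sigma$, each of which is a $\Q_p$--disc or a $\Q_p$--annulus in a coordinate $x-a$ with $a\in\Q_p$.
\end{lem}

\begin{proof}
To a ball $W=a+p^m\Z_p$, attach the disc $W^\circ:=\{|x-a|<p^{1-m}\}$ of $\C_p$ and the set $\Sigma_W:=\Sigma\cap W^\circ$. Nested balls give nested discs and disjoint balls give disjoint discs. Hence any two of the sets $\Sigma_W$ are nested or disjoint, and at most $2\,\sharp\Sigma$ nonempty sets occur.

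The balls giving one such set form a chain $W_m=a+p^m\Z_p$, where $m$ runs through the integers between some $m_1\geq-\infty$ and some $m_2\leq+\infty$. To this chain attach
\begin{itemize}
\item the annulus $\{p^{1-m_2}<|x-a|<p^{1-m_1}\}$, if $m_2-m_1\geq2$;
\item if $m_2$ is finite, the discs $W^\circ$ such that $\Sigma_W=\emptyset$ and $W$ is a maximal proper sub-ball of a member $W_m$ of the chain with $m\geq m_2-1$.
\end{itemize}
These are at most $2p+1$ sets, and they avoid $\Sigma$. The annulus lies in the union of the discs $W_m^\circ$. It misses $\{|x-a|\leq p^{1-m_2}\}$, which contains the discs attached to this chain and all the sets attached to chains of smaller balls. The balls $W$ in the second item are maximal among those with $\Sigma_W=\emptyset$. It follows that all the chosen sets are disjoint.

Finally, let $\xi\in\Q_p\setminus\Sigma$ and let $W$ be the largest ball containing $\xi$ with $\Sigma_W=\emptyset$. The next larger ball is a member $W_m$ of some chain. If $m\geq m_2-1$, then $W^\circ$ has been chosen. Otherwise $|\xi-a|=p^{-m}$ and $\xi$ lies in the annulus.
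\end{proof}

\subsection{Forms with integer residues}
Call a nonzero meromorphic form $\omega$ on an $E$--disc or an $E$--annulus \emph{admissible} if it has finitely many zeros and poles, and if its poles are simple, lie in $E$ and have residues in $\Z$. For a subset $U$, let $\ex(U)$ be the number of poles minus the number of zeros of $\omega$ in $U$. Let $M(U)$ be the sum of the usual absolute values of the residues in $U$. Trivially $\ex(U)\leq M(U)$. The next two lemmas gain a factor of two.

\begin{lem}\label{disc}
Let $\omega$ be admissible on an $E$--disc $U$, and assume that $N:=M(U)\geq1$. Then
$$
\ex(U)\leq N/2+1+\lg N.
$$
\end{lem}

\begin{proof}
After rescaling, $U=\{|z|<1\}$ and the poles $z_i$ satisfy $|z_i|\leq\rho^{-1}$. Let $c_i$ be the residues, put $g:=\prod(z-z_i)^{c_i}$ and write $\omega=F\,dz/z$. For $t\in(-1,0)$ we have $\ex(U)\leq1-s_F(t)$. In this range, $F_0:=\theta g/g$ involves only exponents $\leq0$, while $F-F_0$ involves only exponents $>0$. Hence $s_F(t)\geq s_{F_0}(t)$, and it suffices to find $t\in(-1,0)$ with $s_{F_0}(t)\geq-N/2-\lg N$.

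The constant term of $F_0$ is $\sum c_i$. If it is nonzero, then $1/N\leq|F_0|_t\leq1$ on $(-1,0)$, so some slope is at least $-\lg N$.

Otherwise $g$ is a quotient of two monic polynomials of degree $N/2$. On $(-1,0)$ we then have $|g|_t=1$, and the slopes of $g-1$ lie in $[-N/2,-1]$. Looking at the dominant term of $g-1$ gives
$$
N^{-1}|g-1|_t\leq|\theta g|_t=|F_0|_t\leq|g-1|_t.
$$
Thus $s_{F_0}(t)\geq s_{g-1}(t)-\lg N\geq-N/2-\lg N$ for some $t$.
\end{proof}

In an annulus the poles may occupy many circles, so the errors of Lemma \ref{disc} cannot simply be added.

\begin{lem}\label{annulus}
Let $\omega=F\,dz/z$ be admissible on an $E$--annulus $U$. Let $S\geq2$ be an upper bound for $M(U)$ and for the absolute values of the slopes of $F$. Then
$$
\ex(U)\leq M(U)/2+O(\log S),
$$
where the implied constant depends only on $E$.
\end{lem}

\begin{proof}
Put $u(t):=\lg|F|_t$, $s:=s_F$ and $L:=1+\lg S$. For a set $I$ of real numbers, $\ex(I)$ and $M(I)$ refer to $\{z\in U:\lg|z|\in I\}$. Thus $\ex((t,t'))=s(t^+)-s(t'^-)$. Removing a part of $U$ without poles does not decrease $\ex(U)$, so we may assume that $U$ corresponds to a bounded interval $(\alpha,\beta)$.

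\medbreak
\noindent\textbf{Step 1. One circle.}
If $t\notin\Z$, then $\ex(\{t\})\leq0$. If $t\in\Z$, the points of $E$ with $|z|=\rho^t$ lie in $O(1)$ disjoint discs $\{|z-z_0|<\rho^t\}$ with $z_0\in E$. Lemma \ref{disc} gives
\begin{equation}\label{circle}
\ex(\{t\})\leq M(\{t\})/2+O(L).
\end{equation}

\medbreak
\noindent\textbf{Step 2. Where $F$ is small and decreasing.}
Put $T:=C_0L$, where $C_0$ is a large constant. Let $I=(m,m')$ have integer endpoints with $m'-m\geq2$, and assume that $u<-T$ and $s<0$ on $I$. We prove that
\begin{equation}\label{goal}
\ex(I)\leq M(I)/2+O(L).
\end{equation}

\smallbreak
\noindent\textit{Sub-step 2.1. An exponential.}
On each interval $(i,i+1)\subset I$ with $i\in\Z$, the function $F$ has a Laurent expansion. Its constant term has absolute value at most $\rho^{-T}<1/S$. Two consecutive constant terms differ by the sum of the residues on a circle, which is an integer of usual absolute value at most $S$. This integer is therefore zero. So all the constant terms have the same value $c$, and the residues $c_i$ at the poles $z_i$ over $I$ add up to zero. Since $s<0$, the constant term is never dominant, and $|F-c|_t=|F|_t$ on $I$.

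Put $g:=\prod(z-z_i)^{c_i}$. It has exactly $M(I)/2$ poles, counted with multiplicities. The function
$$
F-c-\theta g/g=\sum a_jz^j
$$
is analytic over $I$. The expansion of $\theta g/g$ involves only positive exponents on $(m,m+1)$ and only negative ones on $(m'-1,m')$. Comparing with the expansions of $F-c$ on these two intervals gives
$$
a_0=0,\qquad|a_j|\rho^{jm}\leq\rho^{-T}\quad(j<0),\qquad|a_j|\rho^{jm'}\leq\rho^{-T}\quad(j>0).
$$
Hence $R:=\sum a_jz^j/j$ converges over $[m+\frac13,m'-\frac13]$, where
$$
|R|_t\leq\rho^{-T}\max_{j\geq1}j\rho^{-j/3}<|p|.
$$
On this closed annulus, $\Phi:=g\exp R$ is meromorphic, has $M(I)/2$ poles and satisfies $\theta\Phi/\Phi=F-c$.

\smallbreak
\noindent\textit{Sub-step 2.2. The two ends.}
Let $J_0:=[m+\frac13,m+\frac23]$ and $J_1:=[m'-\frac23,m'-\frac13]$. Fix $i\in\{0,1\}$, write $F-c=\sum_{j\neq0}f_jz^j$ on $J_i$ and put $G_i:=\sum f_jz^j/j$. Let $t\in J_i$. The same expansion is valid at $t\pm\frac14$, and $|F|_{t\pm1/4}\leq\rho^{S/4}|F|_t$. Choosing the sign to be that of $j$, we get
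$$
|f_j|\rho^{jt}\leq|F|_t\min\bigl(1,\rho^{(S-|j|_\infty)/4}\bigr).
$$
Consequently
\begin{equation}\label{compare}
|F|_t\leq|G_i|_t\leq O(S)\,|F|_t\qquad(t\in J_i).
\end{equation}
If $C_0$ is large, then $|G_i|_t<|p|$. Since $\theta G_i=\theta\Phi/\Phi$, we have $\Phi=\kappa_i\exp G_i$ on $J_i$ for some constant $\kappa_i\neq0$. Multiplying $\Phi$ by a constant, we may assume that $\kappa_1=1$.

\smallbreak
\noindent\textit{Sub-step 2.3. The slopes of $\Phi-1$.}
On $J_1$ we have $|\Phi-1|_t=|G_1|_t$. As $J_1$ has length $\frac13$, (\ref{compare}) provides $t_1\in J_1$ such that
$$
s_{\Phi-1}(t_1)\leq s(t_1)+O(L).
$$
On $J_0$ we have $\Phi-1=(\kappa_0-1)+\kappa_0(\exp G_0-1)$. The series $G_0$ has no constant term, hence no slope zero, so the two summands have different norms for all but finitely many $t$. The slope of $\Phi-1$ is therefore either $0$ or that of $G_0$. By (\ref{compare}), there is a subinterval of $J_0$ on which $s_{G_0}\geq s-O(L)$. Since $s<0$, in both cases we find $t_0\in J_0$ such that
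$$
s_{\Phi-1}(t_0)\geq s(t_0)-O(L).
$$
Between $t_0$ and $t_1$, the slope of $\Phi-1$ drops by at most its number of poles, which is $M(I)/2$. Thus $s(t_0)-s(t_1)\leq M(I)/2+O(L)$. By convexity, $s(m^+)\leq s(t_0)$ and $s(t_1)\leq s(m'^-)$. This proves (\ref{goal}).

\medbreak
\noindent\textbf{Step 3. Where $F$ is steep.}
We show that (\ref{goal}) holds for every open interval $I$ on which $s<-L$. There $u$ is decreasing, so $I$ splits into three consecutive intervals, possibly empty, on which respectively
$$
u>0,\qquad-T\leq u\leq0,\qquad u<-T.
$$
Call them $I_1,I_2,I_3$. The function $F$ is the sum of an analytic function and of $\sum c_iz/(z-z_i)$, taken over all the poles, and the latter has norm at most $1$ for every $t$. Hence $u$ is convex on $I_1$, and $\ex(I_1)\leq0$. The length of $I_2$ is at most $T/L=C_0$. Apply Step 2 to the largest open subinterval of $I_3$ with integer endpoints, if it has length at least $2$. What remains of $I_2\cup I_3$ contains $O(1)$ integers, to which we apply (\ref{circle}). Adding these estimates gives (\ref{goal}).

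Replacing $z$ by $1/z$, we see that (\ref{goal}) also holds if $s>L$ on $I$.

\medbreak
\noindent\textbf{Step 4. Conclusion.}
Let $(\alpha,\tau_1)$ be the largest initial interval on which $s>L$, and $(\tau_2,\beta)$ be the largest final interval on which $s<-L$. They may be empty, and $\tau_1\leq\tau_2$. Step 3 applies to both, and (\ref{circle}) applies to the points $\tau_1,\tau_2$. If $\tau_1<\tau_2$, then
$$
\ex((\tau_1,\tau_2))=s(\tau_1^+)-s(\tau_2^-)\leq2L.
$$
Summing over this partition of $(\alpha,\beta)$ proves the lemma.
\end{proof}

\subsection{The key tool}

\begin{prop}\label{key}
Let $C,x,H,Z,\Gamma',\omega$ be as in Lemma \ref{forms}, and assume that $p>D$. Let $N$ be the sum of the usual absolute values of the residues of $\omega$ on $\Gamma'$. Then
$$
dk\leq N/2+O(\log(N+2)),
$$
where the implied constant depends only on $p$ and $D$.
\end{prop}

\begin{proof}
Let $\Sigma$ consist of $0$, of the finite branch values of $x$ and of the finite values of $x$ on $Z$. By the Riemann--Hurwitz formula, $\shar\Sigma=O(1)$. Apply Lemma \ref{cover} and take the connected components of the preimages in $C$ of the resulting sets. We obtain $O(1)$ disjoint sets $U_i$ which avoid $H$ and $Z$ and contain all but $O(1)$ points of $\Gamma'$.

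By Theorem \ref{tame}, each $U_i$ is a disc or an annulus in a coordinate $z$ with $z^e=x-a$, where $a\in\Q_p$ and $e\leq D$. Let $E$ be generated over $\Q_p$ by all $e$--th roots of its elements, for all $e\leq D$. This is a finite extension. Each $U_i$ is an $E$--disc or an $E$--annulus, and $\omega$ is admissible on it because $x(\Gamma')\subset\Q_p$.

On an annulus we have $\omega=F\,dz/z$ with $F=e(x-a)\,\omega/dx$. This is a rational function on $C$ with at most $N+O(1)$ poles. By \S\ref{slopes}(d), its slopes are at most $N+O(1)$ in absolute value. Lemmas \ref{disc} and \ref{annulus} now give
$$
\sum_i\ex(U_i)\leq N/2+O(\log(N+2)).
$$
Outside the $U_i$, the divisor of $\omega$ has degree at least $dk-O(1)$. Its total degree is $2\gamma-2$, where $\gamma\leq D^2$ is the genus of $C$. Therefore $dk\leq\sum_i\ex(U_i)+O(1)$.
\end{proof}

\section{Ideal solutions}\label{secideal}

\begin{thm}\label{ideal}
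Let $K$ be a field of characteristic zero and $(A,B)$ be a non-collinear solution of degree $k$ and size $n=k+1$ in $K^r$. Then its support spans a plane, and in suitable affine coordinates over $\overline K$,
$$
A=\{(\alpha\zeta,\alpha'\zeta^{-1}):\zeta^n=1\},\qquad B=\{(\beta\zeta,\beta'\zeta^{-1}):\zeta^n=1\},
$$
with $\alpha\alpha'=\beta\beta'$. For $r\geq2$, such a solution exists if and only if $\zeta_n+\zeta_n^{-1}\in K$, where $\zeta_n$ is a primitive $n$--th root of unity. In particular, one exists in $\Z^r$ if and only if $n\in\{2,3,4,6\}$.
\end{thm}

\begin{proof}
If $k=1$, then $A$ and $B$ are the diagonals of a parallelogram, and every assertion is clear. Assume that $k\geq2$.

\medbreak
\noindent\textbf{Step 1. A conic.}
Let $r=2$. Suppose that a line $\{\ell=0\}$ contains $k+2$ points of the support. Then $(c_a\ell(a))$ is a nonzero relation of degree $k-1$, so at least $k+1$ points lie off this line. This exceeds the total of $2k+2$. By Proposition \ref{plane}(\ref{plane2}), the support therefore consists of $2n$ distinct points of a conic.

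\medbreak
\noindent\textbf{Step 2. A smooth conic.}
If the conic is a parabola $v=u^2$, then the $u$--coordinates of $A$ and $B$ have equal power sums up to degree $2k\geq n$. This gives $A=B$, a contradiction. Hence we may write the conic as $uv=1$.

Let $P$ and $Q$ be the monic polynomials whose roots are the $u$--coordinates of $A$ and of $B$. The power sums of $u$ and of $1/u$ agree up to degree $n-1$. Thus $P-Q$ is a nonzero constant, and $P/P(0)-Q/Q(0)$ is a multiple of $u^n$. It follows that the coefficients of $u,\ldots,u^{n-1}$ vanish in both polynomials. This is the required form.

\medbreak
\noindent\textbf{Step 3. Two lines.}
Each line contains exactly $n$ points of the support, and no point of the support lies on both. If the lines are parallel, multiplying by an equation of one of them gives a solution of degree $k-1$ and size $n/2$ on the other. This is impossible for $k\geq2$.

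So we may take the lines to be the coordinate axes. The monomials $u,\ldots,u^k$ show that the parts of $A$ and $B$ on the $u$--axis have the same first $k$ power sums. If both parts were nonempty, each would have at most $k$ elements. After padding with zeros they would coincide, which is absurd. Thus the $u$--axis carries exactly one of the two sets, say $A$, and the first $n-1$ power sums of $A$ vanish. The same holds for $B$ on the other axis. We get the required form with $\alpha'=\beta=0$.

\medbreak
\noindent\textbf{Step 4. Higher dimension.}
By a general projection to the plane, the support has $2n$ distinct points. In Steps 2 and 3, no line contains two points of $A$ and a point of $B$. Suppose that the support spans a space of dimension at least $3$, and pick a plane containing two points of $A$ and a point of $B$. Project along a general direction of this plane, and then project generically to $\A^2$. The composite map is injective on the support, and the image is a non-collinear solution in which the three chosen points are collinear. This is a contradiction.

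\medbreak
\noindent\textbf{Step 5. Rationality.}
The origin $o$ of the above coordinates is the centroid of $A$, so it is $K$--rational. Let $a_\zeta$ be the point of $A$ with parameter $\zeta$, and put $\tau:=\zeta_n+\zeta_n^{-1}$. Then
$$
a_{\zeta_n}+a_{\zeta_n^{-1}}-2o=\tau(a_1-o),
$$
whence $\tau\in K$.

Conversely, assume that $\tau\in K$. Put $u:=x-\zeta_ny$ and $v:=x-\zeta_n^{-1}y$. The conic $uv=x^2-\tau xy+y^2=1$ has infinitely many $K$--points. It is preserved by $(x,y)\mapsto(\tau x-y,x)$, which multiplies $u$ by $\zeta_n^{-1}$ and $v$ by $\zeta_n$. For $i+j<n$, the sum of $u^iv^j$ over an orbit on the conic is $n$ if $i=j$ and is zero otherwise. Any two distinct orbits of $K$--points therefore form a non-collinear ideal solution.
\end{proof}

\section{A lower bound for the size}\label{secbound}

\begin{thm}\label{main}
Let $r\geq2$, $\delta\geq1$ and $D:=(8\delta+8)^{r-1}$. Let $K$ be a number field, or $\Q_p$ with $p>D$. There is a constant $c=c(r,\delta,K)$ such that every solution in $K^r$ of degree $k\geq2$ and size
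$$
n\leq(\delta+1)k-c\log k
$$
has its support on a curve of degree at most $\delta$.
\end{thm}

\begin{proof}
A number field embeds in $\Q_p$ for infinitely many $p$, so we may assume that $K=\Q_p$. Taking $c$ large makes the statement empty for small $k$.

The support has at most $2(\delta+1)k$ points. By Lemma \ref{curve}, it lies on a curve $X$ of degree at most $D$, which we choose minimal. Apply Lemma \ref{forms} and Proposition \ref{key} to each component of $X$. The sets $\Gamma'$ attached to distinct components lie above disjoint parts of the support. Hence the corresponding integers $N$ add up to at most $2n$, and
$$
k\deg X\leq n+c'\log k,
$$
where $c'$ depends only on $p$ and $D$. If $c>c'$, then $\deg X<\delta+1$.
\end{proof}

\begin{cor}\label{proper}
Let $r\geq2$, and let $K$ be a number field, or $\Q_p$ with $p>(8r)^{r-1}$. Consider a proper solution of degree $k\geq2$ and size $n$ in $K^r$. With constants depending only on $r$ and $K$,
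\begin{enumerate}[(i)]
\item $n\geq(\lfloor r/2\rfloor+1)k-O(\log k)$;
\item if the solution is indecomposable, then $n\geq rk-O(\log k)$.
\end{enumerate}
\end{cor}

\begin{proof}
An irreducible curve of degree $d$ spans a space of dimension at most $d$. Hence a curve of degree at most $\delta$ spans a space of dimension at most $2\delta-1$. Theorem \ref{main} with $\delta=\lfloor r/2\rfloor$ gives (i).

For (ii), take $\delta=r-1$ and suppose that the support lies on a curve of degree at most $\delta$, which we choose minimal. A connected projective curve of degree at most $r-1$ lies in a hyperplane. So the projective closure of our curve is a disjoint union $X_1\sqcup X_2$, and both parts meet the support.

The forms of degree $\delta$ vanishing on $X_1$, together with those vanishing on $X_2$, have no common zero. The ideal they generate contains a regular sequence of $r+1$ forms of degree $\delta$, hence all forms of degree greater than $(r+1)(\delta-1)$. For large $k$, any polynomial $P$ of degree at most $k$ is therefore a sum $P_1+P_2$, where $\deg P_i\leq k$ and $P_i$ vanishes on $X_i$. Then
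$$
\sum_{a\in\Gamma\cap X_1}c_aP(a)=\sum_{a\in\Gamma}c_aP_2(a)=0,
$$
and the solution is decomposable.
\end{proof}

\section{Examples}\label{examples}

\subsection{Two hexagons}
The conic $x^2-xy+y^2=7$ carries the two orbits
$$
A=\pm\{(3,1),(2,3),(-1,2)\},\qquad B=\pm\{(3,2),(1,3),(-2,1)\}.
$$
They form a solution of degree $5$ and size $6$. By Theorem \ref{ideal}, every ideal integer solution of larger degree is collinear, and so is every one of degree $4$.

\subsection{The real plane}
Two distinct regular $(k+1)$--gons inscribed in the same circle form a proper ideal solution. Thus Corollary \ref{proper} is false over $\R$, and its constants must depend on the number field.

\subsection{Lines and moment curves}
Suppose that one-dimensional ideal solutions of every degree exist over $K$. For $K=\Q$ this is Wright's conjecture. For $K=\Q_p$ it is true: the polynomials $P=\prod_{i=0}^{k}(T-i)$ and $P+p^m$ both split for large $m$, by Hensel's lemma.

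Placing an ideal solution on each of $\delta+1$ parallel lines gives a solution of size $(\delta+1)(k+1)$. For large $k$, it lies on no curve of degree at most $\delta$. Using $\lfloor r/2\rfloor+1$ disjoint lines which span $\A^r$ gives a proper solution of size $(\lfloor r/2\rfloor+1)(k+1)$.

Finally, send an ideal solution of degree $rk$ to $K^r$ by $t\mapsto(t,t^2,\ldots,t^r)$. The image is a proper solution of degree $k$ and size $rk+1$. It is indecomposable, since any solution of degree $k$ on this curve has size at least $rk+1$.

\subsection{Comment and conclusion}
For fixed $r$ and a fixed large prime $p$, the least size of a proper solution of degree $k$ in $\Q_p^r$ is thus
$$
(\lfloor r/2\rfloor+1)k+O(\log k),
$$
and the least size of a proper indecomposable one is $rk+O(\log k)$. Over $\Z$ the lower bounds are unconditional, while the matching upper bounds depend on the classical one-dimensional problem. We do not know whether the logarithmic terms can be replaced by constants.

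\end{document}
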